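# Iterated Admissibility in Mean-Payoff Games Captures Second-Order Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** In mean-payoff games on finite graphs, one can decide whether a finite-memory strategy is admissible. We study what happens when the elimination of dominated strategies is iterated. First, we show that survival for a fixed number of rounds is undecidable, already with two players. Second, we show that the rounds climb the analytical hierarchy at a linear rate: survival for $k$ rounds is in $\Pi^1_{2k}$, and survival for $O(n)$ rounds is $\Sigma^1_n$-hard. With $k$ in the input, the problem is equivalent to the theory of second-order arithmetic. Finally, we extend this to model checking and synthesis, and obtain a finite game in which the survival of a positional strategy is independent of ZFC.

## 1 Introduction

Reactive synthesis is usually phrased as a zero-sum game against a hostile environment [9]. When the environment has a goal of its own, it is more realistic to assume only that it is rational. *Admissibility* is a basic form of this assumption: a rational player avoids weakly dominated strategies. If the players know this about each other, further strategies become dominated, and the elimination can be repeated. Each round corresponds to one more level of mutual reasoning [3].

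For win/lose objectives on finite graphs, the process is well understood. Berwanger [2] proved that, for $\omega$-regular objectives, it stops after finitely many rounds and leaves a nonempty regular set of strategies. Brenguier, Raskin and Sassolas [6] showed that the main decision problems are PSPACE-complete for Muller objectives. The first round is the basis of assume-admissible synthesis [5].

Brenguier, Pérez, Raskin and Sankur [4] turned to quantitative objectives. They characterized the first round and derived algorithms for it, including for mean payoff. They also found infinite dominance chains with no admissible strategy above them, which were studied further in [1]. They left the iteration open. For regular measures they sketched a round-by-round algorithm, and they singled out mean payoff as the difficult case, pointing to Velner's undecidability theorem [12]. That theorem does not settle the question. It concerns arbitrary Boolean combinations of many averages, whereas here each player maximizes a single average.

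Here, we determine the degree of unsolvability of iterated admissibility for mean payoff. Boolean circuits have been encoded by elimination in finite matrix games [8], and descriptive set theory has been applied to iterated reasoning in normal-form games with infinite strategy spaces [13]. Our games have two players, perfect information, a finite graph and rational weights.

**Main contributions.** First, we give a mean-payoff game in which two guarantees trade off along a continuous curve (Lem. 3). This lets dominance compare real numbers chosen in different subgames. Second, we build a family of games whose surviving strategies can be described exactly after every round (Thm. 4). In these games, a round can perform a negation and a quantification over infinite objects. Third, we deduce that $O(n)$ rounds are $\Sigma^1_n$-hard, which is optimal up to a constant factor, and that iterated admissibility is equivalent to second-order arithmetic (Thm. 1). Finally, we show that survival in a finite game can depend on the model of set theory (Cor. 10).

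**Example.** Consider the following game from [4, Sec. 3]. Eve may exit with payoff 1, or hand the turn to Adam, who either gives her 2 or hands it back. Looping forever pays 0. Exiting after $m$ turns is dominated by exiting after $m+1$ turns. So strategies that guarantee 1 are available as dominators during the first round, and none is left afterwards.

Now let Adam choose between two subgames. In one Eve picks an object $\xi$, and in the other a *control* $c$. If distinct objects are incomparable, a dominating strategy must keep $\xi$. Suppose that the surviving pairs $(1,\xi)$ are those with $\xi\in B$, and that control 1 has just become better than control 2. The next round keeps $(2,\xi)$ exactly when $\xi\notin B$. If one coordinate of $\xi$ no longer affects the payoffs, we get instead the complement of a projection of $B$. Attaching the chain above to control 1 makes that control harmless after this round. The operation can then be repeated with controls 2 and 3.

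**Structure of the paper.** Sec. 2 contains the definitions and the main theorem. Sec. 3 presents the trade-off, and Sec. 4 the construction. Sec. 5 characterizes the surviving strategies. Sec. 6 encodes arithmetic, and Sec. 7 gives applications.

## 2 Preliminaries

A *game* consists of a finite directed graph without dead ends, an initial vertex, a partition of the vertices between Eve and Adam, and rational edge weights for each player. A *play* is an infinite path from the initial vertex, and a *history* is a finite prefix of a play. A player's payoff is the limit inferior ($\underline{\mathsf{MP}}$) or the limit superior ($\overline{\mathsf{MP}}$) of their average weights. Both players use the same measure, and all results hold for either choice.

A *strategy* selects a move at each history ending in a vertex of its owner. It is *positional* if the move depends only on that vertex.

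**Dominance.** A strategy $\sigma'$ *dominates* $\sigma$ against a set $T$ of opposing strategies if it pays at least as much against every member of $T$, and more against one. Let $S_E^0,S_A^0$ be the sets of all strategies. *Round* $r\ge1$ removes from $S_E^{r-1}$ the strategies dominated against $S_A^{r-1}$ by a member of $S_E^{r-1}$, leaving $S_E^r$. It simultaneously does the same for Adam. This is the process of [2, 4, 6].

**Decision problems.** For each $k$, we consider three problems.

- *Survival:* given a game and a positional strategy $\sigma$, is $\sigma\in S_E^k$?
- *Model checking:* given a game and a set $F$ of vertices, do all outcomes of $S_E^k\times S_A^k$ avoid $F$?
- *Synthesis:* given a game and $F$, does some strategy in $S_E^k$ avoid $F$ against all of $S_A^k$?

**Theorem 1.** *There is a constant $\gamma$ such that, for all $n\ge1$ and $k\ge\gamma n$, the three problems for $k$ rounds are $\Sigma^1_n$-hard and $\Pi^1_n$-hard. For every $k$, survival is in $\Pi^1_{2k}$ and the other two problems are in $\Sigma^1_{2k+2}$. With $k$ in the input, each problem is many-one equivalent to the set of true sentences of second-order arithmetic.*

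**Forks.** Strategies that allow the same histories are interchangeable, so we identify a strategy with the tree of histories that it allows. A *copy* of a gadget is its occurrence after a given history. A *fork* of $\sigma$ and $\sigma'$ is a history allowed by both at which they make different moves. Against any opposing strategy, their outcomes are equal or split at a fork. Dominance can therefore be checked fork by fork.

## 3 A Trade-off Between Two Guarantees

The *duel* is played in steps by Caller and Picker. At each step, Caller announces *special* or *ordinary*. After *ordinary*, Picker chooses a bit $\beta$. A special step has weights $(x,y)=(-1,-1)$, and an ordinary step has weights $(1+\beta,\beta)$. Let $\underline x,\underline y$ be the limits inferior of the averages.

**Lemma 2.** *Let $\alpha\in[1,2]$ and $\varepsilon>0$.*

*(a) Picker can ensure that $\underline x\le\alpha$, and that $\underline y\le0$ implies $\underline x\le1/\alpha$.*

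*(b) Caller can ensure that $\underline x\ge1/\alpha-\varepsilon$, and that $\underline y\ge0$ implies $\underline x\ge\alpha$.*

Picker uses a constant frequency. Caller uses phases that make the past negligible, a standard device for multidimensional mean payoff (see, e.g., [12]). The proof is in the appendix.

We assign the roles as follows, for a parameter $\eta$.

| Measure | Eve's role | Eve's weight | Adam's weight | $\kappa(b)$ |
|---|---|---|---|---|
| $\underline{\mathsf{MP}}$ | Caller | $x$ | $\eta+y$ | $1/b$ |
| $\overline{\mathsf{MP}}$ | Picker | $2-x$ | $\eta-y$ | $2-1/(2-b)$ |

In both cases $\kappa:[2/3,1]\to[1,3/2]$ is strictly decreasing. Adam's weights lie in $[\eta-1,\eta+1]$, and some step is worth $\eta+1$ to him. A play is *rewarding* if it pays Adam more than $\eta$. A pair $(a,b)$ is *enforceable* if Eve has a strategy that gives her at least $b$ on all plays and at least $a$ on all rewarding plays.

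**Lemma 3.** *Let $a\ge1$ and $b\ge2/3$. If $b>1$, then $(a,b)$ is not enforceable. If $b\le1$, it is enforceable when $a<\kappa(b)$, and not enforceable when $a>\kappa(b)$.*

*Proof.* Consider $\underline{\mathsf{MP}}$. If $b>1$, Adam uses Lem. 2(a) with $\alpha=1$. Let $b\le1$. If $a<1/b$, Eve uses (b) with $\alpha=a$ and $\varepsilon=1/a-b$. If $a>1/b$, Adam uses (a) with $1/b<\alpha<\min(a,2)$. The resulting play pays Eve less than $a$, and it is rewarding or pays her less than $b$.

For $\overline{\mathsf{MP}}$, Eve's payoff is $2-\underline x$, and a play is rewarding iff $\underline y<0$. If $b>1$, Adam always announces *ordinary*. Let $b\le1$. If $a<\kappa(b)$, Eve uses (a) with $\alpha=2-b$. If $a>\kappa(b)$, Adam uses (b) with $\alpha$ slightly above $2-b$ and $2-1/\alpha+\varepsilon<a$, and we conclude as before. ∎

## 4 Construction of the Game

### Parameters

Eve will choose values for the following *variables*:

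- finitely many subsets of $\mathbb N$, including $U_1,U_2$ and a constant $I=\{0,\dots,e-1\}$;
- sequences $\lambda_1,\lambda_2:\mathbb N\to[2/3,1]$ and $\mu_1,\mu_2:\mathbb N\to[1,2]$;
- a real $z\in[2/3,1]$.

We are given a finite list of *clauses*, that is, disjunctions of literals over set variables. Each clause $C$ has a set variable $W_C$ of its own, which occurs in no clause.

Let $K$ be twice the number of clauses plus one, and let $R=K+2$. Each clause $C$ has a local test $L_C$ and a global test $G_C$. There is one more global test, $G_0$. These $K$ tests receive the distinct *times* $1,\dots,K$. A last global test $G_*$ has time $R$.

Each variable has a *horizon* $d>R$ and is *hidden* in the rounds after $d$. There are *controls* $1,\dots,N$. Control $c$ has a set $\mathrm{pred}(c)\subseteq\{1,\dots,c-1\}$, which contains 1 if $c>1$, and is assigned at most one global test. The test $G_0$ is assigned to control 1 and to no other. Put
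$$\theta_t=4+2(K-t),\qquad \top=2K+4,\qquad \bot=-2N-2.$$

### Gadgets

A *sink* $(v,p)$ has a self-loop of weight $v$ for Eve and $p$ for Adam. Sink $v$ means sink $(v,0)$. Unspecified weights are 0.

**Gates.** The gate $\Gamma(d,w,v)$ is a centipede game [11]. Its vertices are $q_d,\dots,q_1$, and Adam owns $q_j$ iff $d-j$ is even. At $q_j$, the owner *stops* in a sink $s_j$ or *passes* to $q_{j-1}$. We put $q_0=s_0$ and give it an owner by the same rule.

The *score* at $s_j$ is $d-j$ for the owner of $q_j$, and $d-j-2$ for the other player. Let $\varepsilon=1/(10(d+2))$. Adam is paid $\varepsilon$ times his score. Eve is paid $w$ at $s_d$, and $v$ plus $\varepsilon$ times her score at the other sinks. Thus Adam gets 0 by stopping at once, and:

> (★) Compared with stopping, a player who passes at $q_j$ gets less if the play ends in $s_{j-1}$, and more if it goes further.

We call the gate *open* in the rounds $r\le d$.

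**Fuses.** The fuse $\Phi(\theta,\theta',t)$, with $\theta<\theta'$, is a delayed version of the chain in our example. At its entrance, Adam moves to sink $\theta'$, to the gate $\Gamma(t-1,\theta,\bot)$, or to a vertex of Eve. There she *exits* to sink $\theta$ or returns to the entrance. The cycle has weights $(\bot,0)$. We call $t$ the time of the fuse. The gate is omitted if $t=1$, and is replaced by sink $\bot$ if $t=\infty$.

**Escapes.** At an escape of *prize* $p$, Eve either stays in the game or escapes. If she escapes, Adam picks $v\in\{\bot,\top\}$. Eve then chooses between the sinks $(v,p)$ and $(v,-1)$. We call this last choice a *lottery*.

**Real variables.** For a real variable with range $[l,u]$ and horizon $d$, Eve picks a bit. Adam then returns the turn to her, or *leaves* to the gate $\Gamma(d,-1,0)$. The two cycles have weights $(l,-1)$ and $(u,-1)$. Eve's strategy here is a bit sequence, and its mean payoff is the value of the variable. Every value in $[l,u]$ can be obtained.

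**Boolean variables.** For a set variable $X$ of horizon $d$, Eve picks the bit $X(n)$. For $I$, only the correct bit is offered. Adam then chooses among these gates:

- $\Gamma(d,-1,0)$;
- $\Gamma(t,-1,\theta_t+1)$, if $t$ is the time of $L_C$ and the bit makes a literal of $C\lor W_C$ true;
- $\Gamma(t,-1,\theta_t+1)$, if $t$ is the time of $G_C$, $X=W_C$, and the bit is 1;
- $\Gamma(R-1,-1,3)$, if $X$ is $U_1$ or $U_2$ and the bit is 0.

**Threshold tests.** At a threshold test $(\theta,t)$, Eve has two moves. The *option* leads to $\Phi(\theta,\top,t)$. After the *main* move, Adam may go on or move to sink $-1$. Inside a duel arena, this sink is 3 instead.

**Duel arenas.** The arena $D(\eta)$ implements the duel. Each step starts with an escape of prize 1. If Eve stays, Adam may move to sink 3 or go on. Adam makes his own choices of the duel directly.

Each binary choice of Eve is replaced by a threshold test $(4,1)$, after whose main move Adam proposes one of the two alternatives. Eve accepts or rejects it. In either case, Adam can then move to sink 3 or sink 4. After an acceptance, he can also move to sink 5 or go on with the proposed alternative.

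We pad all steps to a common length and put the step's weights, multiplied by that length, on its last edge. A play is *endless* if it performs infinitely many steps.

**Real tests.** A real test has a parameter $\eta$ and a time $t$. It starts with an escape of prize 1. Staying leads directly to the *guard*, where Adam moves to the *waiting loop* or to the *test vertex*.

In the waiting loop, Eve moves to sink $(-1,\eta+1)$ or gives Adam the turn. He exits to sink $(-1,\eta)$ or gives the turn back. The cycle has weights $(-1,-1)$.

At the test vertex, Eve again has an option and a main move. After the option, Adam chooses between $\Phi(4,\top,t)$ and $D(\eta)$. After the main move, he chooses between *side 1*, specified below, and *side 2*. Side 2 is an escape of prize $\eta+1$ followed by a real variable.

The guard forces Adam to keep open some payoff above $\eta$. This is the non-local obligation observed in [4, Sec. 2].

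### Assembly

The game starts with $G_0$ and the tests $G_C$, in sequence. The one with time $t$ is a threshold test $(\theta_t,t)$. They are followed by $G_*$, a real test with $\eta=4$ and time $R$. Its side 2 holds $z$. On its side 1, Adam chooses between the *spine* and the *control vertex*.

On the spine, Adam advances forever, with weights $(-1,0)$, or enters *element* $n$ after $n$ advances. The elements $n\ge e$ are identical, so a finite graph suffices.

Element $n$ starts with the tests $L_C$, in sequence, again as threshold tests $(\theta_t,t)$. Adam then chooses a Boolean variable $X(n)$ with $X\notin\{U_1,U_2\}$, or one of two real tests with $\eta=2$ and time $R-1$. The $p$-th real test has $\lambda_p(n)$ on side 2. On its side 1, Adam chooses between $\mu_p(n)$ and $U_p(n)$.

At the control vertex, Eve picks $c\in\{1,\dots,N\}$. Adam then chooses among:

- the fuse $\Phi(-2c,-2c+1,R+c)$, whose time is changed to $\infty$ for $c=N$;
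- $\Gamma(R+j,-2c,-2j+1)$, for each $j<c$ outside $\mathrm{pred}(c)$;
- $\Gamma(t,-2c,\theta_t+1)$, for each global threshold test of time $t$ not assigned to $c$;
- $\Gamma(R,-2c,3)$, unless $G_*$ is assigned to $c$.

## 5 Characterization of the Surviving Strategies

A play is *alive in round $r$* if it satisfies three conditions:

- it passes at no $q_j$ with $j<r$;
- it does not stay forever in a real variable of horizon less than $r$;
- if $r\ge2$, Adam does not exit a waiting loop.

**Faults of Adam.** A strategy of Adam has a *fault*

- (A1) of time 1, if it exits a waiting loop, or moves from a guard to the test vertex and allows no play from there that pays Adam more than $\eta$;
- (A2) of time 1, if from some history in a real variable it allows a play that stays there forever, but no play that passes in a gate;
- (A3) of time $d$, if it allows a play that stays forever in a real variable of horizon $d$;
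- (A4) of time $j$, if it passes at $q_j$ after a history allowed by some member of $S_E^{j-1}$.

**Faults of Eve.** A strategy of Eve is *$r$-punctual* if it never passes at a $q_j$ with $j\le r$. Its *skeleton* is obtained by forgetting her choices in gates, lotteries and waiting loops.

The *values* of a skeleton in round $r$, below a given history, are Eve's payoffs on its alive plays. Here a gate $\Gamma(d,w,v)$ contributes $w$, and also $v$ if it is open. The true payoffs differ from $v$ by at most $1/10$. Outside the gate itself, every comparison we make with such a $v$ has a margin of at least $1/2$, so we ignore this difference.

Suppose that Eve makes the main move at a test of time $t$, and take the values in round $t$ below this move.

- A threshold test *fails* if all of them are at most $\theta$.
- A real test *fails* if $(M_1,M_2)$ is enforceable, where $M_i$ is the supremum of the values on side $i$.

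We always have $M_1\ge1$ and $M_2\ge2/3$. Every option and every escape contributes the value $\top$, and a test with this value below it does not fail.

A skeleton has a *fault of time $t$* if it exits a fuse of time $t$ or fails a test of time $t$.

**Data.** A skeleton is *regular* if it makes the main move at all global tests and stays at the escape that starts $G_*$. It is then a triple $(c,m,\xi)$. Here $c$ is the control, $m\in\mathbb N\cup\{\infty\}$ is the number of returns in the control's fuse, and the *data* $\xi$ comprise the choices in the elements and on side 2 of $G_*$. Whether a test fails does not depend on $m$.

The data are *clean* if they take no option and no escape. Let $\mathrm{Dom}$ be the set of data with no fault inside the elements. Define inductively
$$B_c=\{\xi\in\mathrm{Dom}:(c,0,\xi)\text{ fails no global test}\}\setminus\bigcup_{j\in\mathrm{pred}(c)}B_j^*,$$
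where $B_j^*$ is the set of data that agree with a member of $B_j$ except on variables hidden in round $R+j$.

Only $\top$ can prevent control 1 from failing $G_0$. Hence $B_1$ is the set of non-clean data in $\mathrm{Dom}$, and $B_c$ contains only clean data for $c>1$.

**Theorem 4.** *For every $r\ge0$:*

*(i) $S_A^r$ consists of the strategies with no fault of time at most $r$.*

*(ii) $S_E^r$ consists of the $r$-punctual strategies whose skeleton has no fault of time at most $r$ and, if it is a regular skeleton $(c,m,\xi)$, satisfies $\xi\notin B_j^*$ for all $j\in\mathrm{pred}(c)$ with $R+j\le r$.*

We argue by induction, the case $r=0$ being trivial. For the rest of the section, fix $r\ge1$ and assume the theorem for smaller indices. A *survivor* is a member of $S_E^{r-1}$ or $S_A^{r-1}$. The next two lemmas describe what each player faces in round $r$.

**Lemma 5.** *(a) A survivor of Eve remains one if her choices in gates, lotteries and waiting loops are changed, provided that it stays $(r-1)$-punctual.*

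*(b) It remains one if it is changed to take an escape that it reaches inside a duel arena.*

*(c) Every bit sequence, in every copy of a real variable, is played by some survivor.*

*Proof.* Part (a) follows from (ii). The change in (b) creates no fault, as it adds the value $\top$. If the skeleton is regular, its data are non-clean. So either $r-1\le R$ or its control is 1, and the condition on the sets $B_j^*$ is void.

For (c), use $(1,\infty,\xi)$ with the prescribed sequence, all $W_C=\mathbb N$, $U_1=U_2=\emptyset$, and an escape in some other element. ∎

**Lemma 6.** *Every outcome of two survivors is alive in round $r$. Conversely, let $\rho,\rho'$ be alive plays that are equal or split at a vertex of Eve.*

*(a) Unless they split at the test vertex of a real test, some survivor of Adam allows both.*

*(b) Suppose that they split there, and that $\rho$ takes the main move. Some survivor allows both if $\rho$ enters side 2, or if $\rho'$ is endless and rewarding. None does if $r\ge2$, $\rho$ enters side 1, and $\rho'$ is endless and not rewarding.*

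*Proof.* The first assertion follows from (i) and (ii). For the existence claims, let Adam follow $\rho$ and $\rho'$, and play as follows elsewhere.

- At a guard, he enters the waiting loop. He never exits a waiting loop.
- After the main move of a real test, he chooses side 2.
- After its option, he enters the duel and forever proposes or chooses steps worth $\eta+1$.
- In a real variable, he leaves at once, and passes at the first vertex of the gate iff the gate is open.
- At all other gate vertices he stops. His remaining moves are arbitrary.

This gives no fault (A3) or (A4) of time below $r$. It gives no fault (A2), because a play that stays in a real variable has infinitely many side branches on which he passes.

Consider (A1) at a guard where he goes to the test vertex. If one of Eve's two moves there is used by neither play, he allows the payoff $\eta+1$ after that move. Otherwise the plays split there. In the two positive cases of (b), either the escape on side 2 or $\rho'$ itself pays more than $\eta$.

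In the negative case, all plays on side 1 pay Adam at most $\eta$. Any other play that he allows from the test vertex is $\rho'$, or leaves $\rho'$ by an escape, an option or a rejection. It pays him at most $\eta$ too. This is a fault (A1). ∎

*Proof of Thm. 4(i).* **Faulty strategies are eliminated.** Let a survivor $\tau$ have a fault of time $r$.

Exiting a waiting loop is dominated by exiting one turn later. A faulty move at a guard is dominated by entering the waiting loop and exiting at once. In case (A2), all plays from the given history pay at most 0 and one pays $-1$, so leaving and stopping dominates. In these cases $r=1$, so the dominating strategy is a survivor.

Suppose next that $\tau$ stays forever in a real variable of horizon $r$, or passes at the first vertex of one of its gates. Change $\tau$ in this copy of the variable to leave at once and stop, which pays 0. Eve's survivors stop at $q_{r-1}$, so $\tau$ obtained at most 0 there. By Lem. 5(c), it obtained less against some survivor.

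In the remaining cases of (A4), stopping at $q_r$ is better by (★). These last two changes create no earlier fault. Indeed, gates and variables pay less than $\eta$, and a change at an inner vertex of a gate preserves the pass at its first vertex.

**The others survive.** Let $\tau$ have no fault of time at most $r$, and let $\tau'$ be a survivor. Let $h$ be a fork allowed by some survivor of Eve. We show that $\tau'$ does worse than $\tau$ against some survivor that allows $h$, or that both get 0 against all such survivors. This rules out dominance.

Suppose that $h$ ends at an inner vertex $q_j$ of a gate. We use (★) and Lem. 5(a). If $\tau'$ passes, let the play end in $s_{j-1}$. If $\tau$ passes, then $j>r$, and Eve can pass at $q_{j-1}$.

Suppose that $h$ ends in a waiting loop. Then $r=1$ and $\tau'$ exits, obtaining $\eta$, while Eve can give $\tau$ the payoff $\eta+1$.

Now consider the other forks, setting aside guards when $r=1$. A play with nonzero payoff for Adam has one of the five forms below. The table shows how Eve can change her strategy to make the payoff negative, and how she can make it positive.

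| The play | Negative, against $\tau'$ | Positive, against $\tau$ |
|---|---|---|
| passes at the first vertex $q_d$ of a gate | end in $s_{d-1}$ | pass at $q_{d-1}$ |
| stays forever in a real variable | already negative | reach a gate where $\tau$ passes, and pass |
| ends in a lottery | choose $-1$ | choose the prize |
| is endless | escape after the fork, and choose $-1$ | already positive |
| enters a waiting loop | if $r\ge2$, keep looping; if $r=1$, escape before the guard and choose $-1$ | give $\eta+1$ |

All these strategies can be taken to be survivors, by Lem. 5. In the first two rows of the last column, we use that $d>r$, since $\tau$ has no fault of time at most $r$. The gate in the second row exists below $h$ because $\tau$ has no fault (A2). The changes in the middle column take place entirely below the move of $\tau'$ at $h$.

If some survivor gives $\tau$ a nonzero payoff from $h$, then one gives it a positive payoff. We can change that survivor below the move of $\tau'$ so that $\tau'$ gets at most 0. Otherwise $\tau$ always gets 0 from $h$. Then $\tau'$ also always gets 0, or can be given a negative payoff.

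Finally, let $r=1$ and let $h$ end at a guard. If $\tau$ goes to the test vertex, it can get more than $\eta$, while Eve can hold $\tau'$ to at most $\eta$. If $\tau$ enters the waiting loop, it can get $\eta+1$, while the middle column holds $\tau'$ to at most 0. ∎

*Proof of Thm. 4(ii).* We use Lem. 6 throughout. When we modify a strategy, it stops in all newly reached gates and keeps its other choices.

**Strategies violating (ii) are eliminated.** Let $\sigma$ be such a survivor. There are four cases.

1. *It passes at $q_r$.* Adam reaches this vertex, and the play then ends in $s_{r-1}$. Stopping dominates by (★), and has the same skeleton.

2. *It exits a fuse of time $r$.* Exit one turn later instead. The values below the entrance do not change, so the new strategy is a survivor. The gate of the fuse is not open. Hence the new strategy gets $\theta$ or $\theta'$ where $\sigma$ got $\theta$, and it dominates $\sigma$.

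3. *It fails a test of time $r$.* Then $r\le R$. Take the option instead, and exit its fuse at the first opportunity. For a real test, also choose a duel strategy that enforces $(M_1,M_2)$. In $D(\eta)$, take no escape or option, and accept exactly the moves of that strategy.

   The tests inside the arena do not fail, thanks to sink 5. The tests above do not fail, thanks to $\top$. So the new strategy is a survivor.

   For a threshold test, the new strategy gets at least $\theta$, while $\sigma$ got at most $\theta$. For a real test, $\sigma$ got at most $3/2$ by Lem. 3, and the new strategy gets at least 3 on alive plays that are not endless. On rewarding endless plays it gets at least $\max(M_1,M_2)$. On other endless plays it gets at least $M_2$, and by Lem. 6(b) these are compared only with side 2. In both kinds of test, the value $\top$ makes the improvement strict.

4. *Its skeleton is $(c,m,\xi)$, with $r=R+j$, $j\in\mathrm{pred}(c)$ and $\xi\in B_j^*$.* Take $\xi'\in B_j$ agreeing with $\xi$ outside the hidden variables. The modified strategy with skeleton $(j,0,\xi')$ is a survivor. In hidden variables, all alive plays pay $-1$. Control $j$ has least value $-2j$, and control $c$ has all its values below $-2j$. So $\sigma$ is dominated.

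**The others survive.** Let $\sigma$ satisfy (ii). Let $\sigma'$ be a survivor that does at least as well against all survivors of Adam. We show that the two are payoff-equivalent.

Forks in lotteries, waiting loops and hidden variables do not affect Eve's payoff. Forks in gates that are not open are never reached. We exclude every other kind of fork.

*In an open gate, at $q_j$.* If $\sigma'$ passes, the play can end in $s_{j-1}$. If $\sigma$ passes, then $j>r$ and Adam can pass next. By (★), $\sigma'$ does worse in both cases.

*In a variable that is not hidden, or at a proposal.* Both moves have the values $-1$ and $0$, respectively $3$ and $4$. Adam can give $\sigma$ the larger and $\sigma'$ the smaller.

*At an escape.* Escaping has the values $\bot$ and $\top$. Staying has the value $-1$ or $3$. So neither move is always as good as the other.

*In a fuse of time $t$.* If $\sigma'$ exits, it gets $\theta$, while $\sigma$ can get $\theta'$. If $\sigma$ exits, then $t>r$, so $\sigma'$ has the value $\bot$.

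*At a test of time $t$.* The main move has a value below $\top$ and a value above $\bot$. For a real test, both can be found on side 2, so Lem. 6 lets us pair them with any alive play of the option. Thus $\sigma$ cannot be the strategy taking the option, which has the value $\top$. Moreover, the option taken by $\sigma'$ cannot have the value $\bot$.

It would have this value if $t>r$, through the open gate. It would also have it if $t<r$, because $\sigma'$ would never exit the fuse. So $t=r$, and $\sigma$ does not fail the test.

For a threshold test, $\sigma$ has a value above $\theta$, while $\sigma'$ has the value $\theta$. For a real test, $\sigma'$ takes no escape or option in the arena, since either would give the value $\bot$. It has no fault of time 1, so it accepts at least one alternative at each of its choices. Its tree therefore contains a duel strategy, which does not enforce $(M_1,M_2)$. Some endless play of $\sigma'$ thus pays less than $M_2$, or is rewarding and pays less than $M_1$. By Lem. 6(b), we can pair it with a better play of $\sigma$ on side 2 or side 1, respectively.

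*At the control vertex.* Let the skeletons of $\sigma$ and $\sigma'$ be $(c,m,\xi)$ and $(j,m',\xi')$. Control $j$ cannot have the value $\bot$. As above, this forces $r=R+j$ and $m'<\infty$, so its least value is $-2j$. All values of control $c$ must be at most $-2j$, which requires $j\in\mathrm{pred}(c)$.

Since $\sigma'$ is a survivor, $\xi'\in B_j$. By the previous cases, $\xi$ and $\xi'$ agree outside the hidden variables. Hence $\xi\in B_j^*$, contradicting (ii). ∎

## 6 Encoding Second-Order Arithmetic

Clean data give values to all variables. Write $\mu^*=\sup_{p,n}\mu_p(n)$.

**Lemma 7.** *Clean data belong to $\mathrm{Dom}$ iff*

- *every $n$ satisfies $C\lor W_C$, for each clause $C$; and*
- *$(\mu_p(n),\lambda_p(n))$ is not enforceable whenever $n\in U_p$.*

*A global test not assigned to the chosen control does not fail. When assigned, $G_C$ fails iff $W_C=\emptyset$, and $G_*$ fails iff $(\mu^*,z)$ is enforceable.*

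*Proof.* In round $t\le K$, the gates attached to earlier tests are not open, and those attached to later tests have values below $\theta_t$. So the only values above $\theta_t$ come from the gates attached to the test of time $t$.

In round $R-1$, a local real test has $M_2=\lambda_p(n)$. It has $M_1=\mu_p(n)$ if $n\in U_p$, and $M_1=3$ otherwise. In round $R$, the test $G_*$ has $M_2=z$. It has $M_1=\mu^*$ if it is assigned, and $M_1=3$ otherwise. By Lem. 3, $M_1=3$ prevents failure. ∎

Call the $W_C$ and $\mu_1,\mu_2$ *auxiliary*. Any values of the other variables extend to data in $\mathrm{Dom}$, by taking $W_C=\mathbb N$ and $\mu_p\equiv2$. We use two kinds of statements about the non-auxiliary variables.

- $A_C$ says that some extension in $\mathrm{Dom}$ fails $G_C$. Equivalently, every $n$ satisfies $C$.
- $Q$ says that some extension in $\mathrm{Dom}$ fails $G_*$. It depends only on $U_1,U_2,z$ and $\lambda=(\lambda_1,\lambda_2)$.

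Consider formulas built from the atoms $\neg A_C$ and $\neg Q$ using NOR, with one or two arguments, and $\neg\exists v$. Here $v$ is $\lambda$, $z$, or a non-auxiliary set variable other than $I$. These operations express all Boolean connectives and both quantifiers.

A sentence is a formula with only $I$ free. It is *ordered* if its variables can be numbered $v_2,v_3,\dots$ so that the indices strictly decrease along nested quantifiers. A variable may be quantified in several parallel subformulas.

**Lemma 8.** *From an ordered sentence $\Psi$ one can compute horizons and controls, with $N=O(|\Psi|)$ and independently of $e$, such that $B_N$ consists of all clean data in $\mathrm{Dom}$ if $\Psi$ is true, and is empty otherwise.*

*Proof.* Let $v_1$ denote the block of auxiliary variables. Control 1 has *rank* 0. It is a predecessor of every other control, and we leave this implicit.

Give a control to each occurrence $\psi$ of a subformula. Its predecessors are the controls of its immediate subformulas. Its rank is $i$ if its parent is $\neg\exists v_i$. Otherwise its rank is the largest index quantified in $\psi$, or 1 if there is none.

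Each occurrence of an atom gets two extra controls. The first has rank 0 and is assigned $G_C$ or $G_*$. The second has rank 1 and has the first as predecessor. The second is in turn the predecessor of the atom's control.

Since $\Psi$ is ordered, ranks do not decrease from a predecessor to its successor. Number the controls by nondecreasing rank, with predecessors first and $\Psi$ last. Give $v_i$ the horizon $R+|\{c:\mathrm{rank}(c)<i\}|$, and give $I$ the horizon $R+N$. Then $v_i$ is hidden in round $R+c$ iff $i\le\mathrm{rank}(c)$.

We now work within the clean data in $\mathrm{Dom}$. For an atom, the first extra control selects the data that do not fail its test. The second selects those that fail it. The auxiliary variables are then hidden, so the atom's control selects the data satisfying $\neg A_C$ or $\neg Q$.

Inductively, suppose that $B_\psi$ is the set defined by $\psi$. If the parent of $\psi$ is a NOR, no free variable of $\psi$ is hidden in the round of its control. So $B_\psi^*$ is the same set. If the parent is $\neg\exists v_i$, then $v_i$ is the only free variable that can be hidden. As all non-auxiliary values extend to $\mathrm{Dom}$, the set $B_\psi^*$ is then defined by $\exists v_i\,\psi$. In both cases, the recursion for $B_c$ gives the set defined by the parent. ∎

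**Proposition 9.** *From a formula $\varphi(x)$ of second-order arithmetic and a number $e$, one can compute a game, a positional strategy $\sigma$, and a number $k_0=O(|\varphi|)$ independent of $e$, such that for all $k\ge k_0$,*
$$\sigma\in S_E^k\iff\varphi(e)\text{ is true}.$$

Here $|\varphi|$ counts symbols, with connectives $\neg,\land,\lor$ and one symbol per variable.

*Proof.* **Equality of labels.** The statements $A_C$ express inclusion, disjointness and emptiness of sets. Hence we can define singletons and use them as first-order variables. For an element $a$, put
$$Q_p(a,z):=\exists U_1\exists U_2\,\big(U_p=\{a\}\land U_{3-p}=\emptyset\land Q\big).$$

Enforceability is preserved when the first coordinate decreases. So $Q_p(a,z)$ holds iff there is $\nu\in[1,2]$ such that $(\nu,z)$ is enforceable and $(\nu,\lambda_p(a))$ is not. Its truth therefore depends only on $\lambda_p(a)$ and $z$. By Lem. 3, it is true when $z<\lambda_p(a)$, and false when $z>\lambda_p(a)$. Thus
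$$\lambda_p(a)=\lambda_q(b)\iff\forall z\,\big(Q_p(a,z)\leftrightarrow Q_q(b,z)\big).$$

Consequently, any monadic second-order sentence over $\mathbb N$ with the predicate $I$ and these equalities, preceded by $\exists\lambda$, becomes an ordered sentence of linear size. We give $U_2,U_1,z$ the lowest indices, in this order, and $\lambda$ the highest.

**Arithmetic.** Let Grid be the first-order sentence stating that:

- distinct elements have distinct pairs $(\lambda_1,\lambda_2)$;
- for all $a,b$ and all $p,q\in\{1,2\}$, some element has the pair $(\lambda_p(a),\lambda_q(b))$;
- every $a\in I$ satisfies $\lambda_1(a)=\lambda_2(a)$.

Grid is satisfiable for every $e$. When it holds, $n\mapsto(\lambda_1(n),\lambda_2(n))$ is a bijection from $\mathbb N$ onto $\Lambda\times\Lambda$, for a countably infinite set $\Lambda$. Identify $\Lambda$ with the diagonal. Subsets of $\mathbb N$ then represent all binary relations on $\Lambda$.

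With quantifiers over binary relations, we can assert the existence of a successor relation on $\Lambda$ that satisfies the second-order Peano axioms and has $I$ as an initial segment. The least point outside $I$ then represents $e$.

Addition and multiplication are definable. We have $u+v=w$ iff $(v,w)$ belongs to every relation that contains $(0,u)$ and is closed under $(i,j)\mapsto(i+1,j+1)$. For multiplication, start from $(0,0)$ and use $(i,j)\mapsto(i+1,j+u)$.

Let $\Psi$ say that there exist $\lambda$ satisfying Grid, and such a successor relation, for which $\varphi$ holds of the least point outside $I$. This is an ordered sentence of size $O(|\varphi|)$, and it is true iff $\varphi(e)$ is.

**The strategy.** Apply Lem. 8 and put $k_0=R+N-1$. Let $\sigma$ take no option or escape, pick control $N$, exit its fuse, and stop in all gates. Let it set all $W_C=\mathbb N$ and all $\mu_p\equiv2$. Fix its other moves positionally.

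Its skeleton is $(N,0,\xi)$, with $\xi$ clean and in $\mathrm{Dom}$. The fuse of control $N$ has time $\infty$. So by Thm. 4, for $k\ge k_0$ we have $\sigma\in S_E^k$ iff $\xi\in B_N$. ∎

*Proof of Thm. 1.* **Lower bounds.** Let $T(e,Z)$ be the arithmetical statement that machine $e$ with oracle $Z$ is total. By the normal form theorem for analytical sets [10, Ch. 16], a $\Sigma^1_n$-complete set is defined by
$$\exists X_1\forall X_2\cdots X_n\ \ T_n(e,X_1\oplus\dots\oplus X_n).$$
Here $T_n$ is $T$ if the last quantifier is existential, and $\neg T$ otherwise. Naming the successive joins by new variables gives a formula of length $O(n)$. Applying Prop. 9 to this formula and to its negation proves hardness of survival. Applying it to arbitrary sentences reduces second-order arithmetic to survival with $k$ in the input.

For model checking, let $F$ consist of the vertex reached by choosing control $N$. By Thm. 4 and Lem. 6, for $k\ge k_0$ some surviving outcome visits $F$ iff $B_N\ne\emptyset$.

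For synthesis, let $F$ consist of the vertices reached by the options of the global tests, by escaping at the start of $G_*$, and by the controls $c<N$. A surviving strategy avoids $F$ against all of $S_A^k$ iff its skeleton is regular with control $N$. Again, one exists iff $B_N\ne\emptyset$.

**Upper bounds.** Code strategies as sets of integers. Comparing the payoffs of two outcomes is arithmetical, uniformly in the game. Suppose that the sets $S^k$ are $\Pi^1_m$. Being dominated in round $k+1$ has the form
$$\exists\sigma'\,\big[\sigma'\in S^k\ \land\ \forall\tau\,(\tau\in S^k\to\text{at least as good})\ \land\ \exists\tau\,(\tau\in S^k\land\text{better})\big],$$
which is $\Sigma^1_{m+2}$. So the sets $S^{k+1}$ are $\Pi^1_{m+2}$, and by induction $S^k$ is $\Pi^1_{2k}$. The other two problems add at most two set quantifiers. All these formulas are computable from $k$, which gives the reductions to second-order arithmetic. ∎

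## 7 Applications and Future Works

**Dependence on set theory.** Any undecidable problem has instances that ZFC does not settle. Here more is true: the answer can change between models that have the same natural numbers.

**Corollary 10.** *There are a finite two-player mean-payoff game, a positional strategy $\sigma$ and an integer $k$ such that, provably in ZFC, $\sigma$ survives $k$ rounds iff every real is constructible. In particular, if ZFC is consistent, it neither proves nor refutes that $\sigma$ survives.*

*Proof.* The set of constructible reals is $\Sigma^1_2$ [7, Ch. 25]. So the statement is expressible in second-order arithmetic, and Prop. 9 applies. The statement holds in Gödel's model $L$ and fails after adding a Cohen real. ∎

**The limit of the process.** The equivalence in Prop. 9 holds for all $k\ge k_0$. Hence membership in $\bigcap_kS_E^k$ is also at least as hard as second-order arithmetic.

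**Other measures and fewer players.** The other measures considered in [4] are $\mathsf{Inf}$, $\mathsf{Sup}$, $\mathsf{LimInf}$ and $\mathsf{LimSup}$. Each takes finitely many values in a given game, on $\omega$-regular sets of plays. Each round is then definable from the previous one in monadic second-order logic over the tree of histories. By Rabin's theorem, our three problems are decidable for these measures; this is Berwanger's argument [2]. Thm. 1 therefore separates mean payoff from all four. The number of players is also optimal, since with one player only optimal strategies remain after the first round.

**Open questions.** Survival for one round is decidable [4], and we have not tried to minimize $\gamma$. The least undecidable number of rounds remains unknown. Our proof also uses strategies with infinite memory, and it uses the standard requirement that a dominating strategy be a survivor. It does not cover the variants of the process that drop either feature.

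## Appendix: Proof of Lem. 2

**(a)** Picker makes his first $m$ bits sum to $\lfloor m(\alpha-1)\rfloor$, for every $m$. Let $\pi$ be the limit superior of the proportion of special steps. Then
$$\underline x=\alpha-(\alpha+1)\pi,\qquad \underline y=\alpha-1-\alpha\pi.$$
So $\underline x\le\alpha$. If $\underline y\le0$, then $\pi\ge(\alpha-1)/\alpha$, and hence $\underline x\le1/\alpha$.

**(b)** Put $\delta=\min(\varepsilon,1)/2$. Caller plays in phases. Suppose that phase $j$ starts after $n_j$ steps. He announces *ordinary* until at least $j(n_j+1)$ steps have been played in total and the average of $x$ is below $\alpha$. He then announces *special* until the average of $y$ is at most $-\delta$. This second part always terminates, and the next phase begins.

If some phase never ends, then $\underline x\ge\alpha\ge1/\alpha$, and both claims hold. Otherwise $\underline y\le-\delta$, and it remains to bound $\underline x$. All $o(1)$ terms below refer to $j\to\infty$.

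Let phase $j$ switch to special steps after $n$ steps in total, and let $s$ be the average of $y$ at that moment. At most $n/j$ steps have been special, and ordinary steps satisfy $x=1+y$. So the average of $x$ is $1+s-o(1)$, and
$$-o(1)\le s\le\alpha-1+o(1).$$

The number $m$ of special steps that follow satisfies $m/n=(s+\delta)/(1-\delta)+o(1)$. During these steps, the average of $x$ decreases to
$$\frac{1+s-m/n}{1+m/n}+o(1)=\frac1{1+s}-\delta\,\frac{2+s}{1+s}+o(1)\ \ge\ \frac1\alpha-2\delta-o(1).$$

Ordinary steps have $x\ge1$. During them, the average therefore stays at least the minimum of 1 and its starting value. Hence $\underline x\ge1/\alpha-2\delta\ge1/\alpha-\varepsilon$. ∎
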